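\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fut}{{\mathfrak F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\cb}{\overline{c}}

\begin{document}
\title[Weakly Bochner-flat K\"ahler manifolds]
{Weakly Bochner-flat K\"ahler manifolds:\\ finiteness, non-uniqueness and\\
the classification in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

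\begin{abstract}
We show that a compact complex manifold carries only finitely many weakly
Bochner-flat (WBF) K\"ahler metrics of nonconstant scalar curvature, up to
automorphism and scale, and we identify them with the zeros of explicit
algebraic functions of one variable. Their number can grow exponentially with
the dimension.

We classify compact WBF $8$-manifolds, where uniqueness first fails, and count
the WBF metrics on several families of projective bundles in all dimensions.
In particular we disprove a conjecture of Apostolov, Calderbank, Gauduchon and
T\o nnesen-Friedman on bundles over products of two projective spaces, and
prove the statement which replaces it.
\end{abstract}
\maketitle

A K\"ahler manifold of real dimension $2m\geq4$ whose Bochner tensor has zero
divergence is called \emph{weakly Bochner-flat} (WBF). Apostolov, Calderbank
and Gauduchon~\cite{I} characterized these manifolds by the condition that
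$\tilde\rho=\rho-\frac{\Scal}{2(m+1)}\omega$ is a hamiltonian $2$-form, and
deduced that they are extremal. The number of nonconstant eigenvalues of
$\tilde\rho$ is the \emph{order} of the metric. It is zero iff the scalar
curvature is constant, iff the metric is locally a product of
K\"ahler--Einstein metrics.

Compact WBF manifolds were classified in dimension $4$ in~\cite{ACG}, and in
dimension $6$ by Apostolov, Calderbank, Gauduchon and T\o
nnesen-Friedman~\cite{IV}. In these dimensions a WBF metric of positive order
is determined by the complex structure, up to automorphism and scale. Three
problems were raised in~\cite{IV}: to show that the order is always at most
$1$; to show that the metrics found there on
$P(\cO\oplus\cO(q_1,q_2))\to\C P^{d_1}\times\C P^{d_2}$ are the only WBF
metrics on these bundles, and are unique; and to decide whether uniqueness
holds in general.

The first problem has just been solved by X.~Wang~\cite{Wang}. Together
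with~\cite{II,III}, this puts every compact WBF metric of positive order into
an explicit form on a projective bundle, subject to a system of polynomial
equations. It does not say when the system has a solution, or how many it has,
and these are the questions we address. For a compact connected complex
manifold $M$, let $\nu(M)$ be the number of WBF metrics of nonconstant scalar
curvature, up to scale and pullback by the identity component $\Aut_0(M)$ of
the automorphism group. We prove the following.
\begin{itemize}
\item In every dimension these metrics are in bijection with the zeros of
explicit algebraic functions of one variable, and $\nu(M)\leq(m-1)2^{m-1}$
(Theorem~\ref{t:finite}).
\item There is a complete list of the compact WBF $8$-manifolds of positive
order. One family has $\nu=2$, and all the others have $\nu=1$
(Theorem~\ref{t:eight}).
\item In every dimension, we determine $\nu$ for the admissible bundles
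$P(\cO\oplus\cL)$ with $\cL$ ample, or with two factors in the base
(Theorems~\ref{t:ample} and~\ref{t:two}). Uniqueness fails in each dimension
$2m\geq8$. Both parts of the conjecture over $\C P^{d_1}\times\C P^{d_2}$ are
false (Corollary~\ref{c:conj}).
\item $\nu$ is unbounded on toric Fano manifolds, and grows exponentially with
$m$ on suitable Fano manifolds (Theorem~\ref{t:many}).
\end{itemize}
We do not give a list like that of Theorem~\ref{t:eight} in all dimensions.
There is a reason not to expect a simple one: the existence problem for WBF
metrics contains the subset sum problem (Theorem~\ref{t:subset}).

In section~\ref{s:adm} we recall the Ansatz of~\cite{IV} and reduce its
equations to one variable. In section~\ref{s:finite} we show that one bundle
structure on $M$ accounts for all of its WBF metrics. Section~\ref{s:count}
contains the counting results in arbitrary dimension, and
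section~\ref{s:eight} the classification of $8$-manifolds. Two estimates are
deferred to an appendix. References to~\cite{IV} follow the arXiv version.

\tableofcontents

\section{Admissible bundles and the WBF equations}\label{s:adm}

\subsection{WBF K\"ahler metrics of order $1$}

We use the terminology of~\cite{III,IV}, except that we build the
K\"ahler--Einstein condition on the base into the definition.

\begin{defn}
A compact connected manifold $M=P(E_0\oplus E_\infty)\to S$ is
\emph{admissible} if:
\begin{itemize}
\item $S$ has complex dimension $D\geq1$ and a K\"ahler metric $h$ for which
$TS$ is the orthogonal sum of $N$ parallel complex subbundles $T_a$
$(a\in\cA)$ of ranks $d_a$, none of which splits further. The corresponding
\emph{factor} $S_a$ of the universal cover has K\"ahler form $\eps_a\omega_a$,
with $\eps_a=\pm1$, and Ricci form $s_a\omega_a$, with $s_a$ constant;
\item $E_0$ and $E_\infty$ are projectively flat hermitian holomorphic bundles
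of ranks $n_0=d_0+1$ and $n_\infty=d_\infty+1$, with
$\cb_1(E_\infty)-\cb_1(E_0)=[\omega_S/2\pi]$, where
$\omega_S=\sum_{a\in\cA}\omega_a$ and $\cb_1=c_1/\mathrm{rank}$.
\end{itemize}
\end{defn}
We allow $E_0$ and $E_\infty$ to exist only locally on $S$, up to a common
line bundle factor. The bundle $\mathrm{Hom}(E_0,E_\infty)$, and hence the
difference of the $\cb_1$, is still globally defined. With this convention
Assumption~1 of~\cite{IV} is not needed. If one of the ranks is $1$, both
bundles exist globally.

Put $n=n_0+n_\infty$, so that $m=D+n-1$. Let $K$ generate the circle action by
scalar multiplication on $E_\infty$. Its zero set has two components,
$Z_+=P(E_0)$ and $Z_-=P(E_\infty)$. Let $\hat\cA=\cA\cup\{0,\infty\}$, let
$\omega_0$ and $-\omega_\infty$ be the fibrewise Fubini--Study forms of $Z_+$
and $Z_-$, normalized so that $s_0=n_0$ and $s_\infty=-n_\infty$, and put
$x_0=1$, $x_\infty=-1$.

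\begin{prop}[{\cite{I,II,III}; see~\cite[\S\S1, 3]{IV}}]\label{p:ansatz}
Up to scale, a compact connected WBF manifold of order $1$ is an admissible
manifold with a metric given, away from $Z_\pm$, by
\[
\omega=\sum_{a\in\hat\cA}(z+1/x_a)\,\omega_a+dz\wedge\theta,\qquad
d\theta=\sum_{a\in\hat\cA}\omega_a,\qquad
Jdz=\Bigl(\frac1{p_c(z)}\int_{-1}^zQp_c\Bigr)\theta.
\]
Here $z\colon M\to[-1,1]$ is a momentum map for $K$, $\theta(K)=1$,
\[
p_c(z)=\prod_{a\in\hat\cA}(1+x_az)^{d_a},\qquad
Q(z)=B(1-z^2)+n_0(1-z)-n_\infty(1+z),
\]
and the constants $B\neq0$ and $x_a$ $(a\in\cA)$ satisfy
\begin{equation}\label{system}
0<\eps_ax_a<1,\qquad Q(-1/x_a)=2s_a,\qquad\int_{-1}^1Qp_c\,dz=0.
\end{equation}
Conversely, any such constants define a WBF metric of order $1$.
\end{prop}

We call such $(B,x_a)$ a \emph{solution}. The $x_a$ need not be distinct.
By~\cite[Cor.~1.3]{Wang} a compact connected WBF manifold has order at most
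$1$, so the proposition covers all metrics of nonconstant scalar curvature.
Exchanging $E_0$ and $E_\infty$ changes the signs of $z$, $B$ and all
$\eps_a,s_a,x_a$ $(a\in\cA)$. We refer to this as \emph{reversal}.

A factor is \emph{positive} or \emph{negative} according to the sign
$\eps_a$. Put
\[
\sigma_a=(2s_a+n_\infty-n_0)/n,
\]
so that $\sigma_a=s_a$ when $n=2$. We call $S_a$ \emph{small}, \emph{critical}
or \emph{large} according as $\eps_a\sigma_a$ is greater than, equal to or
less than $1$. For $P(\cO\oplus\cO(q))\to\C P^d$ these cases are $|q|\leq d$,
$|q|=d+1$ and $|q|>d+1$. If $S_a$ has positive Ricci curvature, then
$[\omega_a/2\pi]$ is integral on it, so $\eps_as_a$ is its Fano index divided
by a positive integer. The index is at most $d_a+1$, with equality only for
$\C P^{d_a}$, and equals $d_a$ only for quadrics~\cite{KO}. Finally, let
\[
\Fut=\int_{-n_\infty}^{n_0}v\prod_{a\in\hat\cA}|v-s_a|^{d_a}\,dv,
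\]
which changes sign under reversal. By work of Koiso and
Sakane~\cite{Koiso,KS} (see~\cite[\S2]{IV}), $M$ is Fano iff all factors are
small, and it then has a K\"ahler--Einstein metric iff $\Fut=0$.

\subsection{Reduction to one variable}

In~\cite{IV} the constant $B$ is eliminated from~\eqref{system}. We keep it
and eliminate the $x_a$ instead. Put
\[
b=2B/n,\qquad u=1+bz,\qquad R_a=b/x_a-1\quad(a\in\hat\cA).
\]
Then $Q=\frac n{2b}(1+b^2-u^2)+n_0-n_\infty$, and $Q(-1/x_a)=2s_a$ becomes
\begin{equation}\label{conic}
R_a^2=1-2\sigma_ab+b^2.
\end{equation}
After a reversal $b>0$, and \emph{we assume this unless we say otherwise}. The
inequalities in~\eqref{system} then read $R_a>b-1$ for positive factors and
$R_a<-b-1$ for negative ones. Thus:
\begin{itemize}
\item a negative factor must be small, and $R_a$ is the negative root
of~\eqref{conic};
\item for a large positive factor, $R_a$ is the positive root, and
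$R_a>|1-b|$;
\item for a critical positive factor, $b<1$ and $R_a=1-b$;
\item for a small positive factor, $b\leq\sigma_a-\sqrt{\sigma_a^2-1}$, both
roots are allowed, and $|R_a|<1-b$.
\end{itemize}
Let $\E$ denote the average over $z\in[-1,1]$ with weight
$G=(1+z)^{n_0}(1-z)^{n_\infty}$, and let
$p(u)=\prod_{a\in\cA}|u+R_a|^{d_a}$. Up to a positive constant,
$Qp_c=(BG+dG/dz)\,p$. (The analogous identity in higher order is the basis
of~\cite{Wang}.) Integrating by parts, we see that $\int Qp_c$ is a positive
multiple of
\begin{equation}\label{H}
H=\E\bigl[\tfrac n2\,p(u)-p'(u)\bigr].
\end{equation}
For each allowed choice of roots in~\eqref{conic}, $H$ is an algebraic
function of $b$, and the solutions are its zeros. For example, let $n=2$ and
write $\beta=1-b^2/5$. If all factors are positive, and we list each one $d_a$
times, then for $D=1,2,3$ respectively
\begin{equation}\label{low}
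H=R_1,\qquad H=R_1R_2-\beta,\qquad H=R_1R_2R_3-\beta(R_1+R_2+R_3)-2.
\end{equation}

The Ricci form of a solution is
$\sum_{a\in\hat\cA}s_a\omega_a-\frac12d(Q\theta)$~\cite[\S2]{IV}. Since
$(1-z^2)\theta$ is smooth on $M$, we get, for either sign of $b$,
\begin{equation}\label{class}
[\omega]=\frac{4\pi}n\,c_1(M)+\sum_{a\in\cA}(1/x_a-\sigma_a)[\omega_a].
\end{equation}
The Ricci eigenvalue along $K$ is $\frac n2u$, and along $T_a$ it is
$\frac n4(u-R_a)$. As $K$ is proportional to $J\grad\Scal$, it follows that
$|b|$ and the $R_a$ are homothety invariants.

\subsection{The behaviour of $H$}

In this paragraph the $d_a$ $(a\in\cA)$ may be any positive real numbers.

\begin{lemma}\label{l:compare}
Fix $b,n_0,n_\infty$, and change the other data so that $p'/p$ strictly
increases at each point of $(1-b,1+b)$. If $H\leq0$ before the change, then
$H<0$ after it. This applies to adding a positive factor, removing a negative
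one, or decreasing some $R_a$.
\end{lemma}
\begin{proof}
$Q$ changes sign once, from positive to negative, and the change multiplies
$p_c$ by a positive increasing function. For the examples, note that
$p'/p=\sum_{a\in\cA}d_a/(u+R_a)$.
\end{proof}

If no factor is positive, then $H>0$ by~\eqref{H}. By reversal, if all factors
are positive, then every solution has $b>0$.

Now put $\lambda=\sqrt{n/4b}$, $U=\lambda u$, $U_a=-\lambda R_a$ and
$c=\lambda^2(1+b^2)+(n_0-n_\infty)/2$. Then $U$ runs over $[U_0,U_\infty]$,
and
\[
v:=Q/2=c-U^2,\qquad U_a^2=c-s_a\quad(a\in\hat\cA).
\]

\begin{lemma}\label{l:largeb}
Suppose all positive factors are large. If $1\leq b<b'$ and $H(b)\geq0$, then
$H(b')>0$.
\end{lemma}
\begin{proof}
Put $y=U-\sqrt c$ and $y_a=U_a-\sqrt c$. As $v=-y(y+2\sqrt c)$, the sign of
$H$ is opposite to that of the barycentre of the density
$(y+2\sqrt c)\prod_{a\in\hat\cA}|y-y_a|^{d_a}$ on $[y_0,y_\infty]$. For
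$b\geq1$, $c$ increases with $b$. We have $y_a=-\sqrt{c-s_a}-\sqrt c$ for
$a=0$ and the positive factors, and $y_a=\sqrt{c+|s_a|}-\sqrt c$ for
$a=\infty$ and the negative ones. So both endpoints and all zeros of the
density move to the left. The ratio of the new density to the old one is
therefore decreasing, and the barycentre moves strictly to the left.
\end{proof}

For $0<b<1$ we have $U_0>0$, and $c$ decreases from $\infty$ to $n_0$ as $b$
increases. We may integrate with respect to $v$, and $H$ is a positive
multiple of
\[
I(c)=\int_{-n_\infty}^{n_0}v\,w(v)\,dv,\qquad
w=\frac1U\prod_{a\in\hat\cA}|U-U_a|^{d_a}.
\]
If $U_a\geq0$, then $|U-U_a|=|v-s_a|/(U+U_a)$. Hence, after multiplication by
a suitable function of $c$,
\begin{equation}\label{limit}
w\longrightarrow\prod_{U_a>0}|v-s_a|^{d_a}\qquad\text{uniformly as }
c\to\infty.
\end{equation}

\begin{lemma}\label{l:futaki}
If all factors are small and $\Fut\geq0$, there is no solution with $b>0$.
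\end{lemma}
\begin{proof}
By Lemma~\ref{l:compare} it suffices to show that $I>0$ when all $U_a\geq0$.
In this case $w$ is $\prod_{a\in\hat\cA}|v-s_a|^{d_a}$ times a positive,
strictly increasing function of $v$.
\end{proof}

Write $r=1/U$, $k_a=-1/U_a$, $\kappa=\sum_{a\in\hat\cA}d_ak_a$ and
$\kappa_3=\sum_{a\in\hat\cA}d_ak_a^3$. At fixed $v$,
\begin{equation}\label{dw}
2\partial_cw=(\kappa r-r^2)w,\qquad 2\partial_cr=-r^3,\qquad
2\partial_c\kappa=-\kappa_3.
\end{equation}

\begin{lemma}\label{l:deriv}
At a zero of $I$ where no $U_a$ vanishes, $2I'=C(\kappa-2\bar r)$ for some
$C>0$ and $0<\bar r<1/U_0$. If also $I'=0$, then
$4I''\geq C(\kappa^3/4-\kappa_3)$.
\end{lemma}
\begin{proof}
The function $F(v)=\int_v^{n_0}t\,w(t)\,dt$ vanishes at both endpoints and is
positive between them, and $r$ increases with $v$. Hence for any polynomial
$f$,
\[
\int vwf(r)\,dv=\int Ff'(r)\,dr=C\,\overline{f'(r)},
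\]
where $C=\int F\,dr$ and the bar is the mean for the measure $F\,dr/C$.
With~\eqref{dw} this gives the first formula, and also
\[
4I''=C\bigl(2\kappa^2\bar r-9\kappa\overline{r^2}+12\overline{r^3}
-\kappa_3\bigr).
\]
If $\kappa=2\bar r$, the bracket is the mean of
$6(r-\bar r)^2(2r+\bar r)+2\bar r^3-\kappa_3$.
\end{proof}

\begin{rem}\label{r:arc}
Suppose that the small positive factors share the same values $s$ and $R$. The
two choices of root then join to form an \emph{arc}, parameterized by
$\tau=\lambda R\in\R$, with $c=s+\tau^2$. The same computation gives
$dI/d\tau=C\tau(\kappa-2\bar r)$ at a zero of $I$. At $\tau=0$ this is to be
read as $C$ times the total dimension of these factors, so it is positive.
\end{rem}

\begin{lemma}\label{l:star}
Suppose that $n=2$, $b<1$, $I=0$, and $R_a>0$ for every positive factor. Then
$\sum_{a\in\cA}d_a/(U_*-U_a)\geq1/U_*$ for some $U_*\in(0,\sqrt c\,]$.
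\end{lemma}
\begin{proof}
The function $f(U)=1-\sum_{a\in\cA}d_aU/(U-U_a)$ is convex on $(0,U_\infty]$,
because each $U_a$ is negative or greater than $U_\infty$. Suppose that $f>0$
on $(0,\sqrt c\,]$. For $0<v\leq1$ let $V_\pm=\sqrt{c\mp v}$. Then $f(V_+)>0$.
Also $f(V_+)+f(V_-)>0$ by convexity, since $V_++V_-<2\sqrt c$. As $V_+<V_-$,
we get $f(V_+)/V_+^2+f(V_-)/V_-^2>0$. But $d\log w/dv=f(U)/2U^2$, so
$w(v)>w(-v)$ for $0<v\leq1$. Hence $I>0$, a contradiction.
\end{proof}

\section{WBF K\"ahler metrics on a fixed complex manifold}\label{s:finite}

A priori, different WBF metrics on $M$ could come from different admissible
structures. We show here that any one structure suffices.

We use two facts about extremal metrics. The identity component of the
isometry group is a maximal compact subgroup of $\Aut_0(M)$~\cite{Calabi}, and
two extremal metrics in the same K\"ahler class differ by an element of
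$\Aut_0(M)$~\cite{BB}. Let $M$ be admissible and let $g'$ be any WBF metric on
it. By the first fact we may pull back $g'$ so that $K$ is a Killing vector
field for it, and we do so. Since $K$ has zeros, it has a hamiltonian $f$ with
respect to $g'$, and $f$ has exactly two critical values, $f(Z_\pm)$.

On a compact K\"ahler manifold a Killing vector field preserves all parallel
forms. Thus on a local K\"ahler product, a Killing potential lifts to a sum of
functions on the factors of the universal cover, each of which attains its
extrema.

\begin{lemma}\label{l:zero}
If $g'$ has order $0$, it is K\"ahler--Einstein with positive scalar
curvature.
\end{lemma}
\begin{proof}
Write $f$ as a sum over the de Rham factors of $g'$. Only one summand is
nonconstant, as otherwise $f$ would have at least three critical values. If
there were another factor, it would be tangent to $Z_+$, and the curvature of
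the normal bundle of $Z_+$ would vanish on contraction with it. The top power
of the first Chern class of this bundle would then be zero. However, this
class is $n_\infty[\omega_0+\omega_S]/2\pi$, and $\omega_0+\omega_S$ is
nondegenerate on $Z_+$. So there is a single de Rham factor, and $g'$ is
Einstein. It has a nontrivial Killing vector field with zeros, so its scalar
curvature is positive by Bochner's theorem.
\end{proof}

If $g'$ has order $1$, it comes from a solution for some admissible structure
$M=P(E_0'\oplus E_\infty')\to S'$, whose data we mark with primes.

\begin{lemma}\label{l:fibration}
The two fibrations coincide and, up to reversal, $P(E_0')=P(E_0)$ and
$P(E_\infty')=P(E_\infty)$.
\end{lemma}
\begin{proof}
$K$ preserves the scalar curvature of $g'$, so it commutes with $K'$ and is
tangent to $Z'_\pm$. Two points lie in the same fibre over $S'$ iff they are
joined by a chain of closures of $\C^\times$-orbits of $K'$. Hence $K$
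descends to $S'$.

Let $f_a$ be an $\omega_a'$-hamiltonian for the component of $K$ along $S_a'$.
On the local products $Z'_\pm$, the corresponding summands of $f$ are
$(1/x_a'\pm1)f_a$. Critical points of $f$ on $Z'_\pm$ are zeros of $K$. So if
$f_a$ were nonconstant, both summands would have oscillation
$|f(Z_+)-f(Z_-)|$. This is impossible, since $|1/x_a'+1|\neq|1/x_a'-1|$.

Thus $K$ is tangent to the fibres over $S'$. It acts on each of these
projective spaces with exactly two weights, because its zero set has two
components. The fibres are therefore also the equivalence classes for chains
of orbit closures of $K$, and the fibrations coincide.

Since $K$ and $K'$ commute, $E_0\oplus E_\infty$ is the direct sum of the
intersections $E_i\cap E_j'$. A holomorphic direct summand of a projectively
flat hermitian bundle has the same $\cb_1$ as the bundle. Indeed the projector
is a holomorphic section of a flat unitary bundle, and so is parallel. As
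$[\omega_S]\neq0$, neither $E_j'$ can meet both $E_0$ and $E_\infty$
nontrivially.
\end{proof}

The Ricci-flat primed factors are large, so they have the same sign and the
same $x_a'$. In the next lemma we merge them into one factor.

\begin{lemma}\label{l:base}
There is a partition of $\cA$ into sets $\cA_j$, one for each primed factor,
such that $[\omega_j']=\sum_{a\in\cA_j}[\omega_a]$,
$d_j'=\sum_{a\in\cA_j}d_a$, and $(\eps_a,s_a)=(\eps_j',s_j')$ for
$a\in\cA_j$.
\end{lemma}
\begin{proof}
We first show that each $[\omega_j']$ has an $h$-parallel representative
$\alpha_j$. Split $TS$ into the Ricci eigenbundles of $h$, which are
Hermite--Einstein. By the Bochner vanishing theorem~\cite[Ch.~III]{Kob}, a
holomorphic map from one of them to another is zero if the eigenvalue
decreases, and parallel if it stays the same. The holomorphic projector onto
$T_j'$ is therefore block triangular, with parallel projectors on the
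diagonal. So $T_j'$ has a filtration whose quotients are isomorphic to
$h$-parallel subbundles of $TS$. Consequently
$2\pi c_1(T_j')=s_j'[\omega_j']$ has a parallel representative. This gives
$\alpha_j$ if $s_j'\neq0$. For the one remaining factor, if present, we use
$\sum_j[\omega_j']=[\omega_S]$.

An exact parallel form is zero, so
\[
\alpha_j^{d_j'+1}=0,\qquad\sum_j\alpha_j=\omega_S,\qquad
\sum_js_j'\alpha_j=\sum_as_a\omega_a.
\]
The endomorphisms $\omega_S^{-1}\alpha_j$ have ranks at most $d_j'$ and sum to
the identity. Since $\sum d_j'=D$, they are complementary parallel projectors
of ranks $d_j'$. The $j$th image lies in the sum of the $T_a$ with $s_a=s_j'$,
and is all of it if $s_j'=0$. The $T_a$ with $s_a\neq0$ are irreducible and
pairwise inequivalent holonomy representations, so each image is a sum of some
of the $T_a$. This defines $\cA_j$.

Finally, for $a\in\cA_j$, integrate $\eps_j'\omega_j'\geq0$ against
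$(\eps_a\omega_a)^{d_a-1}\prod_{e\neq a}(\eps_e\omega_e)^{d_e}$. The result is
a positive multiple of $\eps_j'\eps_a$, so $\eps_a=\eps_j'$.
\end{proof}

\begin{thm}\label{t:finite}
Let $M$ be a compact connected complex manifold of complex dimension $m\geq2$.
If $M$ is not admissible, then $\nu(M)=0$. Otherwise, fix any admissible
structure on $M$.
\begin{enumerate}
\item[(i)] Up to scale and $\Aut_0(M)$, each WBF metric of nonconstant scalar
curvature comes from exactly one solution of~\eqref{system}. Moreover
\[
\nu(M)\leq2^ND\leq(m-1)2^{m-1}.
\]
\item[(ii)] $M$ has a WBF metric of constant scalar curvature iff all factors
are small and $\Fut=0$. In this case the metric is K\"ahler--Einstein, it is
unique up to automorphism and scale, and $\nu(M)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{p:ansatz} together with~\cite{Wang}.

(i) Given $g'$, put $B=B'$ and $x_a=x_j'$ for $a\in\cA_j$. By
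Lemma~\ref{l:base} this is a solution for the fixed structure.
By~\eqref{class} its metric is in the K\"ahler class of $g'$, so the two
metrics differ by an element of $\Aut_0(M)$. The $[\omega_a]$ are linearly
independent and vanish on the fibres, so~\eqref{class} also shows that
distinct solutions have non-proportional K\"ahler classes.

For either sign of $b$, a solution is a point $(b,R_a)\in\C^{N+1}$ on the $N$
quadrics~\eqref{conic} and on the hypersurface $H=0$ of degree $D$, where we
now omit the absolute values in $p$. A common point at infinity would have
$R_a=\pm b\neq0$ and $\E[\prod_a(z\pm1)^{d_a}]=0$. This is impossible, because
the product has constant sign on $(-1,1)$. So the intersection is finite, and
B\'ezout's theorem gives the bound.

(ii) The criterion follows from Lemma~\ref{l:zero} and the result of Koiso and
Sakane, and the uniqueness from~\cite{BM}. Lemma~\ref{l:futaki} and its
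reversal give $\nu(M)=0$.
\end{proof}

\section{Counting WBF K\"ahler metrics}\label{s:count}

\subsection{Bundles over a K\"ahler--Einstein manifold}

Sufficient conditions for existence in this case, including the one below, are
in~\cite[\S3.1]{IV}. Descartes' rule of signs adds an upper bound, for any
ranks.

\begin{prop}\label{p:one}
Suppose that all factors are positive, with the same $s_a=s$. Then at most two
solutions have all $x_a$ equal. There is exactly one if $(D-n)(n_0-s)>0$.
There is none if $D=1$ and $s\leq n_0$.
\end{prop}
\begin{proof}
By~\cite[\S3.1]{IV}, the equation for the common value $x\in(0,1)$ is
\[
\E\bigl[(1+xz)^D\bigl((n-D)(1+xz)+2x((D+1)z-s)\bigr)\bigr]=0.
\]
Put $y=2x/(1-x)\in(0,\infty)$ and $\zeta=(1+z)/2$, so that
$1+xz=(1-x)(1+y\zeta)$. Since $\E[\zeta^j]/\E[\zeta^{j-1}]=(n_0+j)/(n+j+1)$,
the equation becomes $\sum_{j=0}^{D+1}C_j\,q(j)\,y^j=0$, with $C_j>0$ and
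\[
q(j)=(D+1)(n-D+2j)(n_0+j)-(D+1+s)j(n+j+1).
\]
This polynomial in $j$ has degree at most two, and is nonzero by
Theorem~\ref{t:finite}. So the coefficients change sign at most twice. Now
$q(0)$ has the sign of $n-D$, and $q(D+1)$ that of $n_0-s$. If these signs are
opposite, there is exactly one sign change. If $D=1$ and $s\leq n_0$, then
$q(1)\geq nn_0-2\geq0$ and there is none.
\end{proof}

\subsection{Ample line bundles}

Let $M=P(\cO\oplus\cL)\to S$ with all factors positive. The cases $D\leq2$ are
in~\cite{ACG,IV}, so let $D\geq3$. We list each factor $d_a$ times, in such a
way that $s_1\geq s_2\geq\dots\geq s_D$. By~\eqref{low} and
Lemma~\ref{l:compare}, any solution has
\begin{equation}\label{pairs}
R_i>0,\qquad R_iR_j>\beta\quad(i\neq j).
\end{equation}
We are therefore concerned with the single function $H(b)$ given by the
positive roots in~\eqref{conic}. The next two lemmas are proved in
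Appendix~\ref{app}.

\begin{lemma}\label{l:up}
If $s_1<1$, then $dH/db>0$ at every zero of $H$.
\end{lemma}

\begin{lemma}\label{l:convex}
Suppose that $s_1\geq1$ and $s_2<-1$, and put $b_1=s_1-\sqrt{s_1^2-1}$. Then
$H$ has two, one or no zeros in $(0,b_1)$ according as $\max_{[0,b_1]}H$ is
positive, zero or negative.
\end{lemma}

\begin{thm}\label{t:ample}
Let $M=P(\cO\oplus\cL)\to S$ be admissible, with $D\geq3$ and all factors
positive.
\begin{enumerate}
\item[(i)] If $s_1<1$, then $\nu(M)=1$.
\item[(ii)] If $s_1\geq1$ and $s_2\geq-1$, then $\nu(M)=0$.
\item[(iii)] If $s_1\geq1$ and $s_2<-1$, so that $S_1=\C P^1$ and
$s_1\in\{1,2\}$, then $\nu(M)$ is $2$, $1$ or $0$ according as
$\max_{[0,b_1]}H$ is positive, zero or negative. For given $D$ it is positive
whenever $s_2$ is sufficiently negative. When $\nu(M)=2$, the two metrics are
not homothetic.
\end{enumerate}
\end{thm}
\begin{proof}
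In case (i), $H(0)=2^D-D2^{D-1}<0$, while $b^{-D}H\to\E[(1+z)^D]>0$ as
$b\to\infty$. So there is a zero, and it is unique by Lemma~\ref{l:up}. In
case (ii), $R_1R_2\leq(1-b)(1+b)<\beta$, contrary to~\eqref{pairs}.

The count in (iii) is Lemma~\ref{l:convex}. If $b\in(0,b_1)$ is fixed and
$s_2\to-\infty$, then $H/(R_2\cdots R_D)\to R_1>0$. The two metrics are
distinguished by the invariant $b$.
\end{proof}

\begin{cor}\label{c:nonunique}
In every real dimension $2m\geq8$ there is a compact complex manifold with
exactly two WBF metrics up to automorphism and scale.
\end{cor}
\begin{proof}
Take $P(\cO\oplus\cO(2,1))\to\C P^1\times X$, where $X\subset\C P^{m-1}$ is a
smooth hypersurface of large degree $k$ with its Aubin--Yau metric. Here
$s_1=1$ and $s_2=m-k$.
\end{proof}

For $m=4$ any $k\geq26$ will do. Indeed, if $k=26$ and $b=2/5$, then
$R_1=0.6$, $R_2^2=R_3^2=18.76<4.34^2$ and $\beta=0.968$, so~\eqref{low} gives
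$H>0.27$.

\subsection{Two factors of opposite signs}

In this paragraph $n=2$ and there are factors of both signs.

\begin{lemma}\label{l:fano}
Suppose that all factors are small, that the positive ones have the same
$s_a$, and that $\Fut<0$. Then there is exactly one solution on the arc of
Remark~\textup{\ref{r:arc}}.
\end{lemma}
\begin{proof}
By~\eqref{limit}, $I<0$ as $\tau\to-\infty$. As $\tau\to+\infty$, only the
negative factors contribute to the limit of $w$. This limit is increasing in
$v$, so $I>0$. It remains to show that $dI/d\tau>0$ at each zero. This holds
at $\tau=0$, and also for $\tau<0$, where $\kappa<0$.

Let $\tau>0$, and let $d$ be the total dimension of the positive factors. By
Lemma~\ref{l:star},
\[
\frac d{U_*+\tau}\geq\frac1{U_*}+\sum_{\eps_a=-1}\frac{d_a}{U_a}.
\]
Multiplying by $1+U_*/\tau$ and using $\tau<U_0$, we get
$\kappa\geq1/\tau+1/U_*>r+c^{-1/2}$ throughout the interval. So
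by~\eqref{dw} and $I=0$,
\[
2I'=\int vw\,(r-c^{-1/2})(\kappa-r-c^{-1/2})\,dv>0,
\]
because $r-c^{-1/2}$ has the sign of $v$.
\end{proof}

Write $W=\sqrt{1+4b+b^2}$. If $D=3$ and the only negative factor is a curve
with $s_3=-2$, then $R_3=-W$. Taking account of the absolute value in $p$, we
obtain from~\eqref{low}
\begin{equation}\label{mixed}
H=W(R_1R_2-\beta)+\beta(R_1+R_2)+2.
\end{equation}

\begin{lemma}\label{l:lowdim}
If the positive factors have total dimension at most $2$ and none of them is
small, then $H>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:largeb} we may assume $b\leq1$. A negative factor has
$|s_a|\leq d_a+1$, so $R_a^2\leq(1+b)^2+2d_ab$. By concavity of the square
root, $|R_a|-1-b\leq d_a(W-1-b)$. Hence $d_a/(u+R_a)\leq1/(u-W)$ for
$u\leq1+b$. By Lemma~\ref{l:compare} it is thus enough to
consider~\eqref{mixed} with $R_1=R_2=1-b$. Since $W<5/2$ and
$b(1-3b/5)\leq(3-b)/5$,
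\[
\tfrac12H=1+\beta(1-b)-Wb(1-\tfrac35b)>\tfrac3{10}(1-b)\geq0.\qedhere
\]
\end{proof}

Suppose now that $N=2$, that $S_1$ is positive with $s_1\leq1$, and that $S_2$
is negative with $s_2<-1$. All solutions then have $b>0$, and $b$ ranges over
$(0,\infty)$ if $s_1<1$, and over $(0,1)$ if $s_1=1$. Regard the exponent
$d_1$ in $p$ as a real parameter. We have $H>0$ when it is zero. When it is
large, $p_c$ concentrates near $z=1$, where $Q<0$, so $H<0$. By
Lemma~\ref{l:compare}, $H$ vanishes for exactly one exponent $\Delta(b)$. This
is continuous in $b$, and $H$ has the sign of $\Delta(b)-d_1$. We put
\[
d^*=d^*(s_1,d_2,s_2)=\inf_b\Delta(b).
\]
By Lemma~\ref{l:lowdim}, $\Delta>2$ everywhere.

\begin{thm}\label{t:two}
Let $M=P(\cO\oplus\cL)\to S$ be admissible with two factors, $S_1$ positive
and $S_2$ negative. Up to reversal, one of the following holds.
\begin{enumerate}
\item[(i)] Neither factor is small, and $M$ has no WBF metric.
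\item[(ii)] Both factors are small, and $M$ has exactly one WBF metric up to
automorphism and scale. It is K\"ahler--Einstein iff $\Fut=0$.
\item[(iii)] $s_1=1$ and $s_2<-1$. Then $\nu(M)=1$ if $d_1>d^*$, and
$\nu(M)=0$ otherwise.
\item[(iv)] $s_1<1$ and $s_2<-1$. Then $\nu(M)$ is $2$, $1$ or $0$ according
as $d_1>d^*$, $d_1=d^*$ or $d_1<d^*$. In the first case the two metrics are
not homothetic.
\end{enumerate}
\end{thm}
\begin{proof}
In (i), neither sign of $b$ is allowed. In (ii), the case $\Fut=0$ is
Theorem~\ref{t:finite}(ii). Otherwise we may assume $\Fut<0$, and apply
Lemma~\ref{l:fano} and the reversal of Lemma~\ref{l:futaki}. (Existence in
case (ii) is due to~\cite{IV}.)

For (iii) and (iv), consider a point $b<1$ with $d:=\Delta(b)\geq3$, and form
$I$ with the exponent $d$. Put $k=k_1>0$ and $r_*=1/U_*$.
Lemma~\ref{l:star} says that $\sum_ad_ak_ar_*/(r_*+k_a)\geq r_*$. Subtracting
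the left side from $\kappa$, and noting that $r_*+k_2>0$, we obtain
\begin{equation}\label{kappa}
\kappa\geq r_*+\frac{dk^2}{r_*+k}\geq(2\sqrt d-1)k.
\end{equation}
The last step is the inequality of arithmetic and geometric means. Note also
that $\Delta\to\infty$ as $b\to0$, since for a fixed exponent $p'/p\to-\infty$
uniformly.

(iii) Here $k=1/U_0$, so $\kappa>2/U_0$, and $I'>0$ by Lemma~\ref{l:deriv}.
Thus $\Delta$ crosses any level $d\geq3$ strictly downwards wherever it meets
it. It therefore takes the integer value $d_1$ once if $d_1>d^*$, and
otherwise not at all.

(iv) For a fixed exponent, $H>0$ for large $b$, because $x_1\to1$, $x_2\to-1$
and $Q/B\to1-z^2$. So $\Delta\to\infty$ at both ends, and $d^*>2$ is attained.
The count follows once we show that $\Delta$ has no local maximum, strict or
not, with value $d\geq3$. At such a point, $H$ formed with the exponent $d$
would vanish and be nonpositive nearby. Lemma~\ref{l:largeb} forces $b<1$, and
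then $I=I'=0$ and $I''\leq0$. But $(2\sqrt d-1)^3>4d$ for $d\geq3$,
so~\eqref{kappa} gives $\kappa^3>4dk^3>4\kappa_3$. This contradicts
Lemma~\ref{l:deriv}. Again the two metrics are distinguished by $b$.
\end{proof}

Combining Theorems~\ref{t:ample} and~\ref{t:two} with the case $d_1=d_2=1$
of~\cite{IV}, we obtain the following.

\begin{cor}\label{c:conj}
Let $q_1q_2\neq0$. Up to exchanging the factors and changing the signs of both
$q_a$, the manifold $P(\cO\oplus\cO(q_1,q_2))\to\C P^{d_1}\times\C P^{d_2}$
has a WBF metric precisely in the following cases, where
$s_a=(d_a+1)/q_a$\textup:
\begin{itemize}
\item $q_1>d_1+1$ and $q_2>d_2+1$\textup;
\item $1\leq q_1\leq d_1$ and $1\leq-q_2\leq d_2$\textup;
\item $q_1=d_1+1$, $1\leq-q_2\leq d_2$ and $d_1>d^*$\textup;
\item $q_1>d_1+1$, $1\leq-q_2\leq d_2$ and $d_1\geq d^*$.
\end{itemize}
Up to automorphism and scale the metric is unique, except in the last case
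with $d_1>d^*$, where there are exactly two.
\end{cor}

The conjecture in~\cite[\S3.2]{IV} is that only the first two cases occur.
However, the other two occur as well. Take $d_2=1$ and $q_2=-1$. At $b=1$ (as
a limit if $s_1=1$), $H$ is a positive multiple of
\[
\int_0^2(2-u^2)(u+R_1)^{d_1}(\sqrt6-u)\,du,\qquad R_1=\sqrt{2-2s_1}.
\]
For $(d_1,q_1)=(3,4)$ this is $\frac{192}{35}-\frac83\sqrt6<0$. For
$(d_1,q_1)=(4,6)$ it is $\sum_j\binom4j3^{(j-4)/2}N_j$, where
$N_j=\int_0^2(2-u^2)u^j(\sqrt6-u)\,du$. This is negative too, since
$N_0,\dots,N_4$ are less than $3.3$, $1.1$, $0.1$, $-1$, $-2.7$ respectively.
Hence $P(\cO\oplus\cO(4,-1))\to\C P^3\times\C P^1$ has exactly one WBF metric,
and $P(\cO\oplus\cO(6,-1))\to\C P^4\times\C P^1$ has exactly two.

\subsection{Fano manifolds with many factors}

With several small positive factors we can choose the signs of the $R_a$
independently. This is the source of the exponential factor in
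Theorem~\ref{t:finite}, and exponential growth does occur.

\begin{thm}\label{t:many}
For each odd $k\geq3$ there is a toric Fano manifold, and also a Fano manifold
of complex dimension $(9k+1)/2$, carrying $2^{k-1}$ WBF metrics, no two of
which agree up to automorphism and scale.
\end{thm}
\begin{proof}
Let $S_1,\dots,S_k$ be pairwise non-isomorphic K\"ahler--Einstein Fano
manifolds of odd complex dimensions, with second Betti number $1$, whose
anticanonical bundles are squares $\cL_a^2$. Write $\sum d_a=2d+1$, and
consider
\[
M=P\bigl(\cO\oplus\cL_1\otimes\dots\otimes\cL_k\otimes\cO(-1,\dots,-1)\bigr)
\to S_1\times\dots\times S_k\times(\C P^1)^d.
\]
All factors have $\eps_as_a=2$, so $M$ is Fano. Given
$\cB\subseteq\{1,\dots,k\}$ and $c\geq2$, take $U_a=\sqrt{c-2}$ for
$a\in\cB$, and $U_a=-\sqrt{c-2}$ for the other positive factors. At $c=2$,
\[
w=U^{2d}(2-U)^d=\Bigl(\frac{4-v^2}{2+U}\Bigr)^d,
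\]
so $w(v)>w(-v)$ for $v>0$, and $I>0$. As $c\to\infty$ the limit~\eqref{limit}
is $(2-v)^j(2+v)^d$, where $j=\sum_{a\in\cB}d_a$. If $j>d$, then $I<0$ for
large $c$, and there is a solution with $c>2$. Exactly half of the subsets
$\cB$ have $j>d$.

The factors in $\cB$ are those with $-1<R_a<0$. So the Ricci eigenbundles
determine $\prod_{a\in\cB}S_a$ up to biholomorphic homothety, and hence, by de
Rham's theorem, they determine $\cB$.

For the toric example take $S_a=\C P^{2a-1}$. For the other, take
non-isomorphic smooth intersections of two quadrics in $\C P^5$, which are
K\"ahler--Einstein by~\cite{AGP}.
\end{proof}

The same mechanism encodes the subset sum problem, which is
NP-complete~\cite{GJ}. We write $\mathcal Q^d$ for the smooth quadric of
complex dimension $d$.

\begin{thm}\label{t:subset}
Let $a_1,\dots,a_l\geq2$ and $0<t\leq\sum a_i$ be integers, and put
$k=2\sum a_i+2t+3$. Then the Fano manifold
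\[
P\bigl(\cO\oplus\cO(a_1,\dots,a_l,-t-1,1)\bigr)\to
\mathcal Q^{2a_1}\times\dots\times\mathcal Q^{2a_l}\times\C P^{2t+1}\times
\C P^k
\]
has a WBF metric iff some subfamily of the $a_i$ has sum $t$.
\end{thm}
\begin{proof}
The quadrics have $s_a=2$, and the last two factors have $s_a=-2$ and
$s_a=k+1$. For $0<v\leq1$ the function $\Lambda=\log\frac{2+v}{2-v}$ satisfies
\begin{equation}\label{logs}
v\leq\Lambda\leq v\log3<k\log\frac{k+1+v}{k+1-v}.
\end{equation}
Since $2\sum a_i\geq2t$, this gives $\Fut<0$. So any WBF metric comes from a
solution with $b>0$.

Let $j$ be the sum of the $a_i$ over the quadrics with $U_a>0$, and let
$V\in\R$ be the value of $U_a$ for $\C P^k$. Then $c=k+1+V^2$, $U^2\geq k$ and
$|V|<U$. We have
\[
\log w=2j\log(2-v)+(2t+1)\log(2+v)+k\log(U-V)+e(v),
\]
where $e$ is a sum of $k-1$ terms, each equal to $-\log U$ or
$\pm\log(U+|U_a|)$. Thus $|e'|\leq(k-1)/2U^2<1/2$. The derivative of
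$k\log(U-V)$ is $-\frac{k(U+V)}{2U(k+1-v)}$, which lies in $(-1,0)$. Hence for
$0<v\leq1$,
\[
-3v<\log\frac{w(v)}{w(-v)}-(2t+1-2j)\Lambda<v.
\]
It follows that $I>0$ if $j<t$, and $I<0$ if $j>t$. If $j=t$,
then~\eqref{limit} and~\eqref{logs} give $I>0$ as $V\to-\infty$ and $I<0$ as
$V\to+\infty$, so there is a solution.
\end{proof}

\section{Classification of WBF K\"ahler metrics on compact $8$-manifolds}
\label{s:eight}

When all factors are positive, we again list the $s_a$ with multiplicity as
$s_1\geq\dots\geq s_D$.

\begin{thm}\label{t:eight}
A compact connected complex manifold of real dimension $8$ has a WBF metric
which is not locally a product of K\"ahler--Einstein metrics iff it is one of
the following admissible manifolds.
\begin{enumerate}
\item[(a)] $P(\cO\oplus\cL)\to S$, with $D=3$, all factors positive and
$s_1<1$.
\item[(b)] $P(\cO\oplus\cL)\to S$, with $D=3$, all factors positive,
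$s_1\in\{1,2\}$, $s_2<-1$ and $\mu\geq2$. Here $\mu$ is the maximum of
\[
R_1R_2R_3-(1-b^2/5)(R_1+R_2+R_3),\qquad R_i=\sqrt{1-2s_ib+b^2},
\]
over $0\leq b\leq s_1-\sqrt{s_1^2-1}$.
\item[(c)] $P(\cO\oplus\cO(q,-1))\to\C P^2\times\C P^1$ with $q\in\{1,2\}$, or
$P(\cO\oplus\cO(1,1,-1))\to(\C P^1)^3$.
\item[(d)] $P(\cO\oplus E_\infty)\to S$, with $E_\infty$ of rank $2$, $D=2$,
all factors positive, and either $s_1>1$, or $s_1=1$ and $s_2>-2$.
\item[(e)] $P(\cO\otimes\C^2\oplus\cO(1))\to\C P^2$ or
$P(\cO\oplus\cO(1)\otimes\C^3)\to\C P^1$.
\end{enumerate}
Up to automorphism and scale, the manifolds in \textup{(b)} with $\mu>2$ have
exactly two WBF metrics, and all the others have exactly one.
\end{thm}
\begin{proof}
By Theorem~\ref{t:finite} we only have to count solutions. The pair $(n,D)$ is
$(4,1)$, $(3,2)$ or $(2,3)$.

\smallskip\noindent\emph{The case $n=4$.} We may take the one factor to be
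positive. By Proposition~\ref{p:one} there is a solution iff $s>n_0$, and it
is unique. Since $s=2/q$ for a positive integer $q$, this means that $s=2$ and
$n_0=1$. We obtain the second manifold in (e).

\smallskip\noindent\emph{The case $n=3$.} We take $b>0$ and put $t=3b/5$. We
have $\E[z^2]=1/5$ and $\E[z]=\pm1/5$, with the upper sign for $n_0=2$. If all
factors are positive, then
\begin{equation}\label{three}
6H=(3R_1+1\pm t)(3R_2+1\pm t)-4(1-t^2).
\end{equation}

Let $n_0=2$. A small positive factor has $s_a>2$, so it is $\C P^2$ with
$s_a=3$. Proposition~\ref{p:one} then gives one solution, on the first
manifold in (e). If all factors are positive and none is small, then $H>0$.
Indeed, the product in~\eqref{three} is at least $16(1-t)^2>4(1-t^2)$ for
$b<1$, and it exceeds $(1+t)^2\geq4(1-t^2)$ for $b\geq1$. By
Lemma~\ref{l:compare}, $H$ stays positive if one of two curves is replaced by
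a negative one.

Let $n_0=1$, so that $\sigma_a=(2s_a+1)/3$. A negative factor would have
$s_a<-2$. It would be $\C P^2$, leaving no positive factor. So all factors are
positive, and there are four possibilities.
\begin{itemize}
\item $s_1<1$. Then $s_1\leq3/4$, so $R_i^2\geq11/36$ and $3R_i>3/2$. For
$t\leq1$, each bracket in the product in~\eqref{three} exceeds
$5/2-t>2\sqrt{1-t^2}$. For $t>1$ both are positive, since $R_i>b-1$. Thus
$H>0$.
\item $s_1=1$. Then $R_1=1-b$ with $b<1$, and $H=0$ iff
$R_2=\psi(b):=b(5-3b)/(10-9b)$. By~\eqref{conic} this says that
$2\sigma_2=b+1/b-\psi(b)^2/b$. The right side decreases from $\infty$ to $-2$
on $(0,1)$. So there is a solution iff $s_2>-2$, and it is unique.
\item $s_2>1$. Then $S$ is $\C P^2$ or $\C P^1\times\C P^1$, and $s_1=s_2$.
Proposition~\ref{p:one} gives one solution with $R_1=R_2$. If $R_1=-R_2$, then
$6H\leq(1-t)^2-4(1-t^2)<0$.
\item $s_1>1\geq s_2$. Then $s_1=2$ and $b\leq1/3$. At the ends of the arc of
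Remark~\ref{r:arc} we have $b\to0$, $R_2\to1$ and $R_1\to\mp1$, so $H$ passes
from negative to positive values. We check that $dI/d\tau>0$ at each zero. If
$R_1<0$, then $|R_1|<R_2$, so $\kappa<0$. If $R_1>0$, then $R_2\geq1-b$ and
$H=0$ give $R_1\leq\psi(b)\leq4/21$. Hence
\[
\lambda\kappa=\frac1{R_1}+\frac1{R_2}-\frac1{1+b}>4>\frac2{1-b}
=\frac{2\lambda}{U_0}.
\]
So there is exactly one solution.
\end{itemize}
This gives (d).

\smallskip\noindent\emph{The case $n=2$.} If all factors have the same sign,
Theorem~\ref{t:ample} and~\eqref{low} give (a) and (b). Otherwise we arrange,
by reversal, that the only negative factor is a curve $S_3$. If all factors
are small, then $M$ is one of the manifolds in (c), with
$s_1=s_2=s\in\{3,3/2,2\}$, and $\Fut=\frac23(s^2-4s)+\frac25<0$.

There is no solution with $b<0$. Indeed, the positive factors would have to be
small. If $S_3$ is small as well, the reversal of Lemma~\ref{l:futaki}
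applies. If it is not, then after reversal it is the only positive factor and
has $R_3>0$, so $H>0$ by~\eqref{low} and Lemma~\ref{l:compare}.

Hence $b>0$ and $s_3=-2$, and $H$ is given by~\eqref{mixed}. By
Lemma~\ref{l:lowdim} some positive factor is small. Suppose that
$R_1\neq R_2$. Then the positive factors are curves, and we may label them so
that $s_1=2$ and $R_2\geq|R_1|$. Replacing $(R_1,R_2)$ by $(-|R_1|,|R_1|)$
in~\eqref{mixed} gives
\[
2-W(2-4b+\tfrac45b^2)>2-(1+2b)(2-4b+\tfrac45b^2)=\tfrac45b^2(9-2b)>0.
\]
So $H>0$ by Lemma~\ref{l:compare}. Every solution therefore has $R_1=R_2$, all
factors are small, and Lemma~\ref{l:fano} gives (c).
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{l:up} and~\ref{l:convex}}\label{app}

Here $n=2$, $D\geq3$, $p=\prod_{i=1}^D(u+R_i)$ with $R_i>0$, and a dot denotes
$d/db$.

\subsubsection*{Proof of Lemma~\textup{\ref{l:up}}}
Put $\gamma=1-b^2$, so that $2b\dot R_i=R_i-\gamma/R_i$. The derivative of
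$1/x_i=(1+R_i)/b$ with respect to $1/b$ is $A_i/2$, where
\[
A_i=2+R_i+\gamma/R_i=\bigl((1+R_i)^2-b^2\bigr)/R_i>0.
\]
We have $b^{-D}H=\E[\tilde p-b^{-1}d\tilde p/dz]$ with
$\tilde p=\prod_i(z+1/x_i)$. Differentiating with respect to $1/b$ at a zero
of $H$, where $\E[p']=\E[p]$, we find
\[
2b\dot H=2\,\E[p]-\sum_iA_i\,\partial H/\partial R_i.
\]
Let $\langle f\rangle=\E[fp]/\E[p]$, $\varphi_i=1/(u+R_i)$ and
$m_i=\langle\varphi_i\rangle$, so that $\sum m_i=1$. The $\varphi_i$ are
strictly decreasing, so Chebyshev's inequality gives
\[
\frac1{\E[p]}\frac{\partial H}{\partial R_i}
=m_i-\sum_{j\neq i}\langle\varphi_i\varphi_j\rangle<m_i-m_i(1-m_i)=m_i^2.
\]
Moreover $1/m_i=1+R_i+\delta_i$, where
$\delta_i=b\,\E[z\varphi_ip]/\E[\varphi_ip]\in[0,b)$. Therefore
\[
\frac{2b\dot H}{\E[p]}>\sum_im_i^2\Bigl(\frac2{m_i}-A_i\Bigr)
=\sum_im_i^2\Bigl(R_i+2\delta_i-\frac\gamma{R_i}\Bigr)=:\Sigma.
\]
The smallest $R_i$ is $R:=R_1$. If $R^2\geq\gamma$, then $\Sigma\geq0$ and we
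are done.

Suppose that $R^2<\gamma$, that is, $b<s_1$. By~\eqref{pairs},
$R_j>\beta/R>R$ for $j\geq2$. So the first factor is a curve of positive
curvature. Since $s_1<1$, integrality gives $s_1\leq2/3$.

Put $\eta=b^2/5$, so that $\beta=1-\eta$ and $\gamma=1-5\eta$. For $j\geq2$,
$\varphi_jp$ is $u+R$ times an increasing function, whence
$\delta_j\geq\delta:=\eta/(1+R)$. The $j$th term of $\Sigma$ is
$m_j\Gamma(R_j,\delta_j)$, where
\[
\Gamma(x,y)=\frac{x+2y-\gamma/x}{1+x+y}=1-\frac{1-y+\gamma/x}{1+x+y}
\]
is increasing in $x>0$ and in $y\in[0,1]$. So this term is at least
$m_j\Gamma(\beta/R,\delta)$. The first fraction for $\Gamma(\beta/R,\delta)$
has positive numerator, and its denominator is at most $(1+R)/R$. Also
$m_1\leq1/(1+R)$, and so $\sum_{j\geq2}m_j\geq R/(1+R)$. These estimates give
\[
R(1+R)^2\,\Sigma\geq\beta R^2+2\delta R^3-\gamma R^4/\beta-\gamma+R^2.
\]
Since $\gamma/\beta\leq1-4\eta$ and $2\delta R^3\geq\eta R^4$, the right side
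is at least
\[
\eta(5-R^2+5R^4)-(1-R^2)^2\geq9\eta R^2-(1-R^2)^2.
\]
Write $1-R^2=b\xi$, where $0<\xi=2s_1-b\leq4/3-b$. The last expression is then
$\eta\,(9-\xi(5\xi+9b))$. It is positive, because
\[
\xi(5\xi+9b)\leq(\tfrac43-b)(\tfrac{20}3+4b)=\tfrac{80}9-\tfrac43b-4b^2<9.
\]
Hence $\Sigma>0$, as required.\qed

\subsubsection*{Proof of Lemma~\textup{\ref{l:convex}}}
We have $H(0)<0$, and $H(b_1)<0$ by~\eqref{low} and Lemma~\ref{l:compare}. Let
$0<b<b_1$ and $R=R_1\in(0,1-b]$. Let $e_k$ be the elementary symmetric
functions of the numbers $x_j=b/(1+R_j)$, $j\geq2$. Then $H$ is a positive
multiple of
\[
\sum_{k=0}^{D-1}e_k\int_{-1}^1\bigl(b(1-z^2)-2z\bigr)(1+R+bz)z^k\,dz
=\tfrac43bR\,(1-T),
\]
where $T=\sum_{k=1}^{D-1}T_k$ and, with $Y_k=1+R-b^2/(k+4)$,
\[
T_k=\frac{3(k-R)\,e_k}{(k+1)(k+3)R}\quad(k\text{ even}),\qquad
T_k=\frac{3Y_k\,e_k}{(k+2)bR}\quad(k\text{ odd}).
\]
All the $T_k$ are positive. Further, $T_1\to D-1>1$ as $b\to0$, and
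$T_1\to\infty$ as $b\to b_1$. It therefore suffices to show that $T_1$ is
convex, and that $\ddot T>0$ on the compact interval $\{T_1\leq1\}$. Indeed,
$T>1$ outside this interval and at its endpoints.

Since $|s_i|\geq1$, we have $\ddot R_i=(1-s_i^2)/R_i^3\leq0$ for all $i$. So
each $1/(1+R_j)$ is log-convex, and hence so is $e_k/b^k$. For $k\geq2$,
$\log((k-R)/R)$ is a convex decreasing function of $R\in(0,1]$, and so is
convex in $b$.

Next, $\dot R\leq-1$, $Y_k\geq(2+b)R$ and $|\dot Y_k|\leq(1+b/2)|\dot R|$.
Thus
\[
\frac{d^2}{db^2}\log\frac{Y_k}R
=\ddot R\Bigl(\frac1{Y_k}-\frac1R\Bigr)+\frac{\dot R^2}{R^2}
-\frac{\dot Y_k^2}{Y_k^2}-\frac2{(k+4)Y_k}
\geq\frac3{4R^2}-\frac1{5R}\geq\frac{11}{20}.
\]
We conclude that $\ddot T_1\geq\frac{11}{20}T_1$. For $k\geq2$, $T_k$ is $b^k$
or $b^{k-1}$ times a log-convex function, so $\ddot T_k\geq-kT_k/b^2$.

Where $T_1\leq1$, we have $e_1\leq bR/Y_1\leq b/2$, and so
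$e_k/e_1\leq(b/2)^{k-1}/k!$. Since $Y_1\geq R+4/5$, the ratio $T_k/T_1$ is at
most $\frac12be_k/e_1$ for even $k$, and at most $\frac34e_k/e_1$ for odd
$k\geq3$. In both cases $kT_k/b^2\leq\frac34\,2^{1-k}T_1/(k-1)!$. Summing over
$k\geq2$,
\[
\ddot T\geq\bigl(\tfrac{11}{20}-\tfrac34(\exp\tfrac12-1)\bigr)T_1>0,
\]
which completes the proof.\qed

\end{document}
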